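\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp decay for the non-isentropic Euler-Maxwell system]{Sharp decay rates and asymptotic profiles of solutions to the non-isentropic Euler-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract.} {\small We study the damped non-isentropic Euler-Maxwell system in $\R^3$ for data that are small in $H^{s_0}$, $s_0>\frac52$. The magnetic field approaches a heat flow, and the density and temperature approach two explicit quadratic expressions in this flow. For integrable data, the density and temperature are $O(t^{-13/4})$ in $L^2$ as soon as the data lie in $H^{7/2}$; smallness in $H^{14}$ was required before. For data in $H^s$, $s>\frac{11}2$, they are $o(t^{-4+\frac3{2q}})$ in every $L^q$, $q\ge2$, and this exponent is optimal. For smoother data whose magnetic field has a first moment, the rate is $t^{-5+\frac3{2q}}$, with a leading coefficient computed from the data.}
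\end{minipage}
\end{center}

\vspace{4mm}
\noindent{\bf AMS Subject Classification:} 35B40, 35L45, 35L60, 35Q35

\section{Introduction and main results}

An electron fluid which moves through a uniform ion background, and loses momentum and energy by collisions, obeys after rescaling the non-isentropic Euler-Maxwell system (see \cite[Appendix A]{FWK})
\begin{equation}\label{1.1}
\left\{\begin{aligned}
&\partial_t n+\nabla\cdot(nu)=0,\\
&\partial_t u+(u\cdot\nabla)u+\nabla\theta+\theta\nabla\ln n+u=-(E+u\times B),\\
&\partial_t\theta+u\cdot\nabla\theta+\tfrac23\theta\,\nabla\cdot u=\tfrac13|u|^2-(\theta-1),\\
&\partial_tE-\nabla\times B=nu,\qquad \partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=1-n,\qquad\nabla\cdot B=0,\qquad (t,x)\in(0,\infty)\times\R^3 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $n$, the velocity $u$, the temperature $\theta$ and the fields $E$, $B$. We write $\rho=n-1$, $\Theta=\theta-1$, $U=[\rho,u,\Theta,E,B]$, and prescribe
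\begin{equation}\label{1.2}
U|_{t=0}=U_0=[\rho_0,u_0,\Theta_0,E_0,B_0],\qquad \nabla\cdot E_0=-\rho_0,\quad\nabla\cdot B_0=0 .
\end{equation}

For the isentropic model, small global solutions and their decay were studied by Duan \cite{Duan}, Ueda, Wang and Kawashima \cite{UWK} and Ueda and Kawashima \cite{UK}. The system is of regularity-loss type: electromagnetic waves of large frequency $k$ are damped only at the rate $|k|^{-2}$, so decay has to be paid for with derivatives. Xu, Mori and Kawashima \cite{XMK} and Xu and Kawashima \cite{XK} obtained the basic $L^2$ rate $t^{-3/4}$ at the regularity needed for existence, namely $H^3$ and $B^{5/2}_{2,1}$. Faster rates for the density were found by Tan, Wang and Wang \cite{TWW} at much higher regularity. For a two-fluid model, Duan, Liu and Zhu \cite{DLZ} proved convergence to linear diffusion waves for data small in $H^{11}\cap L^1$.

For \eqref{1.1}, Feng, Wang and Kawashima \cite{FWK} proved global existence for small data in $H^4$. When $\|U_0\|_{H^{13}}+\|[u_0,E_0,B_0]\|_{L^1}$ is small, they showed that $\|[\rho,\Theta]\|_{L^q}=O(t^{-11/4})$ for $2\le q\le\infty$. The strongest result we know is due to Tan and Wang \cite{TW}. They obtained global existence for small data in $H^3$, and the estimate
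\[
\|\nabla^m[\rho,\Theta]\|_{L^2}=O(t^{-\sigma-\frac74-\frac m2})
\]
when $[u_0,\Theta_0,E_0,B_0]\in\dot B^{-\sigma}_{2,\infty}$, $0<\sigma\le\frac32$, and $U_0$ is small in $H^N$ for an integer $N\ge 2m+12+\sigma$. For integrable data this gives $t^{-13/4}$ in $L^2$ under smallness in $H^{14}$, and $t^{-4}$ in $L^\infty$ under smallness in $H^{18}$. To our knowledge, neither a lower bound nor an asymptotic profile has been found for $\rho$ or $\Theta$.

In this paper we find the profiles, prove matching lower bounds, extend the range of $\sigma$ to $[0,3)$, and remove most of the regularity and smallness assumptions. The large time behavior is governed by the single field
\begin{equation}\label{1.3}
D_0=B_0-\nabla\times(n_0u_0+E_0+E_0\times B_0),\qquad n_0=1+\rho_0 .
\end{equation}
Our only low-frequency hypothesis is
\begin{equation}\tag{$H_\sigma$}
\sup_{0<R\le1}R^{-2\sigma}\int_{|k|\le R}|\hat D_0(k)|^2\,dk<\infty .
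\end{equation}
It is void for $\sigma=0$. It follows from the hypothesis of \cite{TW}, and it holds with $\sigma=\frac32$ if $[u_0,E_0,B_0]\in L^1$. With $\Lambda=(-\Delta)^{1/2}$ and
\[
s_*(\sigma,m)=\sigma+1+m+\max\{1,m\},
\]
our first result is the following.

\begin{theorem}\label{T1}
Fix $s_0\in(\frac52,3]$. There are $\delta_0,C_0>0$, depending only on $s_0$, with the following property. Let $s\ge s_0$ be real, let $U_0\in H^s$ satisfy \eqref{1.2}, and let $\|U_0\|_{H^{s_0}}\le\delta_0$. Then \eqref{1.1}-\eqref{1.2} has a unique solution $U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. It is bounded in $H^s$, and $\|U(t)\|_{H^{s_0}}\le C_0\|U_0\|_{H^{s_0}}$.

If $(H_\sigma)$ holds for some $\sigma\in[0,3)$, then for $0\le m\le s-1$
\begin{equation}\label{1.4}
\begin{split}
\|\Lambda^mB(t)\|_{L^2}&\le C(1+t)^{-\frac12\min\{\sigma+m,\ s-m\}},\\
\|\Lambda^mE(t)\|_{L^2}&\le C(1+t)^{-\frac12\min\{\sigma+m+1,\ s-m\}},\\
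\|\Lambda^mu(t)\|_{L^2}&\le C(1+t)^{-\frac12\min\{\sigma+m+1,\ s-m+1\}}.
\end{split}
\end{equation}
If in addition $s\ge s_*(\sigma,m)$, then
\begin{equation}\label{1.5}
\|\Lambda^m[\rho,\Theta](t)\|_{L^2}\le C(1+t)^{-\sigma-\frac74-\frac m2}.
\end{equation}
The constant $C$ may depend on $U_0$, $s$, $\sigma$ and $m$.
\end{theorem}

To a divergence-free field $H$ we attach the state
\begin{equation}\label{1.6}
\mathcal P(H)=\Big[\,|\nabla\times H|^2+H\cdot\Delta H,\ \ -\nabla\times H,\ \ \tfrac13|\nabla\times H|^2,\ \ \nabla\times H,\ \ H\,\Big].
\end{equation}
The asymptotic profile is $[\bar\rho,\bar u,\bar\Theta,\bar E,\bar B]=\mathcal P(e^{(1+t)\Delta}D_0)$. Note that $\bar\rho=\nabla\cdot(\bar u\times\bar B)$ and $\bar\Theta=\frac13|\bar u|^2$. We set $m_q=\frac32-\frac3q$ and
\[
\mu_B=\tfrac{\sigma+m}2,\qquad \mu_u=\mu_E=\tfrac{\sigma+m+1}2,\qquad \mu_\rho=\mu_\Theta=\sigma+\tfrac74+\tfrac m2 .
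\]

\begin{theorem}\label{T2}
Let $U$ be as in Theorem \ref{T1}, let $0\le\sigma<3$, and let $f$ be any of $\rho,u,\Theta,E,B$.

{\rm(i)} If $(H_\sigma)$ holds, $m\ge0$ and $s>s_*(\sigma,m)$, then for some $\eta>0$
\[
\|\Lambda^m\bar f(t)\|_{L^2}\le C(1+t)^{-\mu_f},\qquad \|\Lambda^m(f-\bar f)(t)\|_{L^2}\le C(1+t)^{-\mu_f-\eta}.
\]
If $m=m_q$ with $2\le q\le\infty$, the same bounds hold for $\|\bar f\|_{L^q}$ and $\|f-\bar f\|_{L^q}$.

{\rm(ii)} If $\sigma\le s$, then $\|B(t)\|_{L^2}=O(t^{-\sigma/2})$ if and only if $(H_\sigma)$ holds.

{\rm(iii)} For each $\sigma\in(0,3)$ there are arbitrarily small data in $\bigcap_sH^s$, satisfying $(H_\sigma)$, such that $t^{\mu_f}\|\Lambda^mf\|_{L^2}$ has a positive finite limit as $t\to\infty$ for all $f$ and all $m\ge0$. So does $t^{\mu_f}\|f\|_{L^q}$ with $m=m_q$. If $\sigma>\frac32$, these data are integrable.
\end{theorem}

For integrable data the conclusions become explicit. Let $G(t,x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$.

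\begin{theorem}\label{T3}
Let $U$ be as in Theorem \ref{T1}, let $[u_0,E_0,B_0]\in L^1$, and let $2\le q\le\infty$.

{\rm(i)} If $s>s_*(\frac32,m_q)$, in particular if $s>\frac{11}2$, then as $t\to\infty$
\[
\|[\rho,\Theta]\|_{L^q}=o(t^{-4+\frac3{2q}}),\qquad\|[u,E]\|_{L^q}=o(t^{-2+\frac3{2q}}),\qquad\|B\|_{L^q}=o(t^{-\frac32+\frac3{2q}}).
\]
None of these exponents can be improved in this class of data.

{\rm(ii)} Suppose also that $|x|B_0\in L^1$ and $s>s_*(\frac52,m_q)$; the latter holds if $s>\frac{13}2$. Put
\[
M=\int_{\R^3}\Big(\tfrac12x\times B_0-n_0u_0-E_0-E_0\times B_0\Big)dx,\qquad[\rho^M,u^M,\Theta^M,E^M,B^M]=\mathcal P(\nabla G\times M).
\]
Then, as $t\to\infty$,
\[
t^{5}\|[\rho-\rho^M,\Theta-\Theta^M]\|_{L^q}+t^{\frac52}\|[u-u^M,E-E^M]\|_{L^q}+t^{2}\|B-B^M\|_{L^q}=o(t^{\frac3{2q}}).
\]
If $M\ne0$, the $L^q$ norms of $\rho$ and $\Theta$, of $u$ and $E$, and of $B$ are asymptotic to positive multiples of $t^{-5+\frac3{2q}}$, $t^{-\frac52+\frac3{2q}}$ and $t^{-2+\frac3{2q}}$, respectively. For $q=\infty$,
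\begin{equation}\label{1.7}
\lim_{t\to\infty}t^5\|\rho(t)\|_{L^\infty}=\frac{|M|^2}{64\pi^3},\qquad\lim_{t\to\infty}t^5\|\Theta(t)\|_{L^\infty}=\frac{|M|^2}{192\pi^3}.
\end{equation}
\end{theorem}

\begin{remark}\rm
Only the $H^{s_0}$ norm has to be small. By \eqref{1.5}, the $L^2$ rate $t^{-11/4}$ of \cite{FWK} holds for $U_0\in H^3$ with $B_0\in L^{6/5}$, and the rate $t^{-13/4}$ of \cite{TW} holds for integrable data in $H^{7/2}$. We do not claim that the threshold $s_*$ is optimal. We also do not treat a nonzero background magnetic field, for which \cite{TW} gives slower rates.
\end{remark}

The proof has three parts. The first is an energy estimate, which follows the symmetrizer method of \cite{FWK,TW}. The second is a description of the linearized flow. It was observed in \cite{Duan,FWK} that the weakly damped high-frequency waves have a velocity which is smaller than their magnetic field by a factor $|k|^{-1}$. We use this together with the dual fact that a force in the velocity equation excites these waves with the same small factor. This returns the derivative lost in the quasilinear terms. Hence, in the third part, Duhamel's formula can be iterated without any loss beyond the linear one, in norms which weight low and high frequencies separately. The classical balance of fluid and electromagnetic momentum identifies the nonlinear correction in \eqref{1.3}. Finally, $\rho$ and $\Theta$ solve an exponentially damped system and therefore follow their quadratic sources.

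Profiles of the form $\bar B,\bar u,\bar E$ appear in \cite{DLZ} for two fluids, with $B_0$ in place of $D_0$. Characterizing decay through the heat flow of the data, and expanding an integrable solenoidal field in moments, are ideas from Navier-Stokes theory; see \cite{Wi,Br,GW}.

We use the following notation. Let $J=(1-\Delta)^{1/2}$, $\|f\|=\|f\|_{L^2}$, $\|f\|_s=\|J^sf\|$ and $\jb a=(1+|a|^2)^{1/2}$. The inner products of $L^2$ and $H^s$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_s$. The Fourier transform is $\hat f(k)=\int e^{-ix\cdot k}f\,dx$, and $\tilde k=k/|k|$. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. The constants $c,C>0$ never depend on $t$ or $k$. In Section 3 and in Step 1 of Lemma \ref{L51} they do not depend on the data either.

Section 2 transforms \eqref{1.1} and states three propositions. Section 3 constructs the global solution. Section 4 analyzes the linearized equations, and Section 5 proves the decay estimates and the remaining assertions.

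\section{Transformation of system \eqref{1.1}}

Put $W=[\rho,u,\Theta]$ and $\zeta=(\Theta-\rho)/(1+\rho)$. Then \eqref{1.1} reads
\begin{equation}\label{2.1}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot u=g_1,\\
&\partial_tu+\nabla\rho+\nabla\Theta+E+u=g_2,\\
&\partial_t\Theta+\tfrac23\nabla\cdot u+\Theta=g_3,\\
&\partial_tE-\nabla\times B-u=g_4,\qquad\partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=-\rho,\qquad\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where
\begin{gather*}
g_1=-\nabla\cdot(\rho u),\qquad g_2=-u\cdot\nabla u-\zeta\nabla\rho-u\times B,\\
g_3=-u\cdot\nabla\Theta-\tfrac23\Theta\nabla\cdot u+\tfrac13|u|^2,\qquad g_4=\rho u .
\end{gather*}
We collect the sources in $F=[g_2,g_3,Jg_4]$. Note that $|\hat g_1|\le|\hat F|$.

\begin{lemma}\label{L21}
Let $Q=\rho u+E\times B$ and
\[
\mathcal T=nu\otimes u-E\otimes E-B\otimes B+\big(\rho\Theta+\tfrac12|E|^2+\tfrac12|B|^2\big)I .
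\]
Then every solution satisfies $g_2+g_4=-\partial_tQ-\nabla\cdot\mathcal T$.
\end{lemma}

\begin{proof}
The first two equations of \eqref{1.1} give
\[
\partial_t(nu)+\nabla\cdot(nu\otimes u)+\nabla(n\theta)+nu+E=-\rho E-nu\times B .
\]
By Maxwell's equations, the right side equals
\[
(\nabla\cdot E)E+(\nabla\times E)\times E+(\nabla\times B)\times B-\partial_t(E\times B).
\]
The first three terms are the divergence of $E\otimes E+B\otimes B-\frac12(|E|^2+|B|^2)I$. Now subtract the second equation of \eqref{2.1}.
\end{proof}

We introduce two weights and, for $\nu,m\ge0$, a norm:
\[
w=\frac{|k|}{\jb k},\qquad r=\frac{|k|}{\jb k^2},\qquad\|f\|_{\nu,m}=(2\pi)^{-\frac32}\big\|w^\nu\jb k^m\hat f\big\|_{L^2}.
\]
Thus $\|f\|_{m,m}=\|\Lambda^mf\|$ and $\|f\|_{0,m}=\|f\|_m$. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $|k|\le1$. Let $f^\ell=\chi(D)f$ and $f^h=f-f^\ell$. Then
\begin{equation}\label{2.2}
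\|f\|_{\nu,m}\sim\|\Lambda^\nu f^\ell\|+\|f^h\|_m .
\end{equation}
Throughout the paper,
\begin{gather*}
\eps=\tfrac12\big(s_0-\tfrac52\big)\in\big(0,\tfrac14\big],\qquad\kappa=\min\{\eps,3-\sigma\},\qquad a_\sigma(\nu,m)=\tfrac12\min\{\sigma+\nu,\,s-m\},\\
\widetilde W=[\rho,\,u-\bar u,\,\Theta],\qquad\widetilde E=E-\bar E,\qquad\widetilde B=B-\bar B .
\end{gather*}

\begin{prop}\label{P1}
Let $U_0\in H^s$, $s\ge s_0$, satisfy \eqref{1.2}. If $\|U_0\|_{s_0}$ is below a constant depending only on $s_0$, then \eqref{2.1} has a unique solution $U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$, and
\begin{equation}\label{2.3}
\sup_{t\ge0}\|U(t)\|_{s_0}^2+\int_0^\infty\|W\|_{s_0}^2\,dt\le C\|U_0\|_{s_0}^2 .
\end{equation}
\end{prop}

\begin{prop}\label{P2}
Let $\|U_0\|_{s_0}\le\delta_0$, with $\delta_0=\delta_0(s_0)$ small. Then $U$ is bounded in $H^s$. If $(H_\sigma)$ holds with $0\le\sigma<3$, then for all $\nu\ge0$ and $0\le m\le s-1$
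\begin{equation}\label{2.4}
\begin{gathered}
\|\widetilde B\|_{\nu,m}\lesssim\jb t^{-a_{\sigma+\kappa}(\nu,m)},\qquad\|\widetilde E\|_{\nu,m}\lesssim\jb t^{-a_{\sigma+\kappa}(\nu+1,m)},\\
\|\widetilde W\|_{\nu,m}\lesssim\jb t^{-a_{\sigma+\kappa}(\nu,m)-\frac12}.
\end{gathered}
\end{equation}
The same bounds hold for $B$, $E$ and $W$ with $a_\sigma$ in place of $a_{\sigma+\kappa}$.
\end{prop}

\begin{prop}\label{P3}
In the setting of Proposition \ref{P2}, assume $(H_\sigma)$, $m\ge0$ and $s\ge s_*(\sigma,m)$. Put
\[
p=\sigma+\tfrac74+\tfrac m2,\qquad\gamma=\min\{\sigma+\tfrac32,\ s-\tfrac32\},\qquad p'=\tfrac12(\gamma+1+s-m).
\]
Then
\[
\|\Lambda^m[\bar\rho,\bar\Theta]\|\lesssim\jb t^{-p},\qquad\|\Lambda^m[\rho-\bar\rho,\Theta-\bar\Theta]\|\lesssim\jb t^{-p-\frac\kappa2}+\jb t^{-p'} .
\]
\end{prop}

The inequality $p'\ge p$ says that $s\ge\sigma+1+2m$ and $s\ge\sigma+2+m$, that is, $s\ge s_*(\sigma,m)$. It is strict if $s>s_*(\sigma,m)$. Hence the three propositions, with $\nu=m$, give Theorem \ref{T1}. Together with the heat estimate \eqref{4.7} below, they also give the $L^2$ part of Theorem \ref{T2}(i).

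\section{Global solutions for system \eqref{2.1}}

We begin with standard inequalities and the local theory.

\begin{lemma}[see \cite{BCD,KP,Ta}]\label{L31}
For $\nu\ge0$, $j\in\{0,1\}$, $s\ge1$ and $0<\eta<\frac32$,
\begin{align}
\|\Lambda^\nu(f\nabla^jg)\|&\lesssim\|f\|_{L^\infty}\|\Lambda^{\nu+j}g\|+\|g\|_{L^\infty}\|\Lambda^{\nu+j}f\|,\label{3.1}\\
\|J^s(f\nabla g)-fJ^s\nabla g\|&\lesssim\|\nabla f\|_{L^\infty}\|g\|_s+\|f\|_s\|\nabla g\|_{L^\infty},\label{3.2}\\
\|f\|_{L^\infty}&\lesssim\|\Lambda^{\frac32-\eta}f\|^{\frac12}\|\Lambda^{\frac32+\eta}f\|^{\frac12}.\label{3.3}
\end{align}
Inequality \eqref{3.1} also holds with $J$ in place of $\Lambda$. If $\varphi$ is smooth, $\varphi(0)=0$, and $f$ takes values in a fixed compact convex subset of the domain of $\varphi$, then $\|\varphi(f)\|_s\lesssim\|f\|_s$.
\end{lemma}

For $\nu=0$, \eqref{3.1} is H\"older's inequality. For $\nu>0$ it follows from Bony's decomposition, because the part of $\nabla^jg$ with frequencies below $2^l$ is bounded by $C2^{lj}\|g\|_{L^\infty}$.

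\begin{lemma}[see \cite{Ka} and {\cite[Chapter 5]{Ta}}]\label{L32}
Let $s>\frac52$, and let $U_0\in H^s$ satisfy \eqref{1.2} and $|\rho_0|,|\Theta_0|<\frac12$. Then \eqref{2.1} has a unique local solution in $C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. It can be continued as long as $|\rho|,|\Theta|\le\frac12$ and $\|U\|_{W^{1,\infty}}$ stays bounded.
\end{lemma}

\subsection{Preliminary results}

The product rule extends to the norms $\|\cdot\|_{\nu,m}$.

\begin{lemma}\label{L33}
For $\nu,m\ge0$ and $j\in\{0,1\}$,
\begin{equation}\label{3.4}
\begin{split}
\|f\nabla^jg\|_{\nu,m}\lesssim{}&\|f^\ell\|_{L^\infty}\|\Lambda^{\nu+j}g^\ell\|+\|g^\ell\|_{L^\infty}\|\Lambda^{\nu+j}f^\ell\|\\
&+\|f\|_{L^\infty}\|g^h\|_{m+j}+\|g\|_{L^\infty}\|f^h\|_{m+j}.
\end{split}
\end{equation}
In particular,
\begin{equation}\label{3.5}
\|f\nabla^jg\|_{\nu,m}\lesssim\|f\|_{L^\infty}\|g\|_{\nu,m+j}+\|g\|_{L^\infty}\|f\|_{\nu,m+j}.
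\end{equation}
\end{lemma}

\begin{proof}
The product $f^\ell\nabla^jg^\ell$ has bounded spectrum. Its norm is therefore at most $C\|\Lambda^\nu(f^\ell\nabla^jg^\ell)\|$, and \eqref{3.1} applies. The other three products are estimated in $H^m$. For $f^h\nabla^jg^h$, use \eqref{3.1} with $J$. For the mixed products, note that each derivative of $f^\ell$ is bounded by $C\|f\|_{L^\infty}$, and likewise for $g^\ell$.
\end{proof}

When $|\rho|,|\Theta|\le\frac12$, Lemma \ref{L31} gives for $s\ge s_0$
\begin{equation}\label{3.6}
\|F\|_{s-1}\lesssim\|W\|_{L^\infty}\|U\|_s+\|B\|_{L^\infty}\|W\|_{s-1}.
\end{equation}

\begin{theorem}\label{T31}
Let $U\in C([0,T];H^s)$, $s\ge s_0$, solve \eqref{2.1} with $\|U\|_{s_0}\le1$ and $|\rho|,|\Theta|\le\frac12$. There is a functional $\mathcal E_s\sim\|U\|_s^2$ such that
\begin{equation}\label{3.7}
\frac d{dt}\mathcal E_s+c\|W\|_s^2\le C\mathcal N_s,\qquad\mathcal N_s=\big(\|W\|_{s_0}\|U\|_s+\|B\|_{L^\infty}\|W\|_s\big)\|W\|_s .
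\end{equation}
\end{theorem}

\begin{proof}
The computations are justified by the usual Friedrichs regularization.

\emph{Step 1.} The fluid equations have the form
\[
\partial_tW+\sum_jA_j\partial_jW=\begin{pmatrix}0\\-E-u-u\times B\\ \frac13|u|^2-\Theta\end{pmatrix},\qquad
A_j=\begin{pmatrix}u_j&ne_j^T&0\\ \frac\theta ne_j&u_jI&e_j\\0&\frac23\theta e_j^T&u_j\end{pmatrix}.
\]
With $A_0=\mathrm{diag}(\frac\theta n,nI,\frac{3n}{2\theta})\ge\frac13I$, the matrices $A_0A_j$ are symmetric. Apply $J^s$, take the inner product with $A_0J^sW$, and add the $H^s$ energy identity for Maxwell's equations.

The matrices $\partial_tA_0$ and $\partial_j(A_0A_j)$ are $O(\|W\|_{s_0})$ in $L^\infty$. By \eqref{3.2}, they and the commutators contribute at most $C\|W\|_{s_0}\|W\|_s^2$. By \eqref{3.1}, the terms $|u|^2$ and $u\times B$ contribute at most $C\mathcal N_s$. The two terms containing $E$ add up to
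\[
\big(J^s(\rho u)-\rho J^su,\ J^sE\big)\lesssim\|W\|_{L^\infty}\|W\|_s\|E\|_s .
\]
Since $n\ge\frac12$ and $\frac{3n}{2\theta}\ge\frac12$, we obtain
\begin{equation}\label{3.8}
\frac d{dt}\Big\{(A_0J^sW,J^sW)+\|[E,B]\|_s^2\Big\}+\|[u,\Theta]\|_s^2\le C\mathcal N_s .
\end{equation}

\emph{Step 2.} From \eqref{2.1} and $\nabla\cdot E=-\rho$,
\[
\frac d{dt}(u,\nabla\rho)_{s-1}+\|\rho\|_s^2=\|\nabla\cdot u\|_{s-1}^2+(g_2-u-\nabla\Theta,\nabla\rho)_{s-1}-(\nabla\cdot u,g_1)_{s-1}.
\]
By \eqref{3.6}, the right side is at most $\frac12\|\rho\|_s^2+C\|[u,\Theta]\|_s^2+C\mathcal N_s$. Adding a small multiple of this inequality to \eqref{3.8} proves \eqref{3.7}.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}

We have $\mathcal N_{s_0}\lesssim\|U\|_{s_0}\|W\|_{s_0}^2$. For small $\|U\|_{s_0}$, this term is absorbed in \eqref{3.7} with $s=s_0$. A continuity argument then gives \eqref{2.3} on the interval of existence. Since $H^{s_0}\subset W^{1,\infty}$, Lemma \ref{L32} shows that the $H^s$ solution is global. \hfill$\Box$

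\section{Linearized homogeneous equations of system \eqref{2.1}}

In Sections 4.1 and 4.2, $U$ solves \eqref{2.1} with all $g_j=0$. For $k\neq0$, write $\hat u=\hat u_\parallel+\hat u_\perp$ with $\hat u_\parallel=\tilde k(\tilde k\cdot\hat u)$, and similarly for $\hat E$. As in \cite{Duan,FWK}, the system splits into a longitudinal and a transverse part.

\subsection{The longitudinal part}

Let $y=J^{-1}\nabla\cdot u$ and $Z=[\rho,y,\Theta]$. Then $\partial_tZ=\mathcal AZ$, where
\begin{equation}\label{4.1}
\mathcal AZ=\big[-Jy,\ \ J\rho-y-J^{-1}\Delta\Theta,\ \ -\tfrac23Jy-\Theta\big].
\end{equation}

\begin{lemma}\label{L41}
Uniformly in $k\ne0$,
\[
|[\hat\rho,\hat u_\parallel,\hat\Theta,\hat E_\parallel](t)|\lesssim e^{-ct}|[\hat\rho,\hat u_\parallel,\hat\Theta,\hat E_\parallel](0)|,\qquad|e^{t\mathcal A(k)}|\lesssim e^{-ct}.
\]
\end{lemma}

\begin{proof}
Put $v=\tilde k\cdot\hat u$ and $z=\jb k\,\tilde k\cdot\hat E$. Then $\hat\rho=-iwz$, $|z|^2=|\hat\rho|^2+|\hat E_\parallel|^2$, and
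\[
z'=\jb kv,\qquad v'=-v-\jb kz-i|k|\hat\Theta,\qquad\hat\Theta'=-\hat\Theta-\tfrac23i|k|v .
\]
It follows that
\begin{gather*}
\frac d{dt}\big(|z|^2+|v|^2+\tfrac32|\hat\Theta|^2\big)=-2|v|^2-3|\hat\Theta|^2,\\
\frac d{dt}\frac{\mathrm{Re}(v\bar z)}{\jb k}\le-\tfrac12|z|^2+2|v|^2+|\hat\Theta|^2 .
\end{gather*}
Adding a small multiple of the second line to the first proves the first estimate.

Next, $[\hat\rho,\hat y,w\hat\Theta]=w[-iz,iv,\hat\Theta]$, and every value of $\hat Z(0)$ arises in this way. Hence $|[\hat\rho,\hat y,w\hat\Theta](t)|\lesssim e^{-ct}|\hat Z(0)|$. This is the second estimate for $|k|\ge1$. For $|k|\le1$, integrate $\hat\Theta'+\hat\Theta=-\frac23\jb k\hat y$.
\end{proof}

\subsection{The transverse part}

Let $V=[V_1,V_2,V_3]=[\hat u_\perp,\hat E_\perp,\hat B]$, with initial value $V^0$. Put
\[
[\omega_1,\omega_2,\omega_3]=[r,w,1],\qquad[P_1d,P_2d,P_3d]=[-ik\times d,\ ik\times d,\ d].
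\]

\begin{lemma}\label{L42}
For all $k\ne0$ and $j=1,2,3$,
\begin{equation}\label{4.2}
|V_j(t)|\lesssim e^{-ct}|V^0|+\omega_je^{-cr^2t}\big(r|V^0_1|+w|V^0_2|+|V^0_3|\big).
\end{equation}
Moreover, there is $k_0\in(0,1)$ such that, for $|k|\le k_0$ and $d=V_3^0-ik\times(V_1^0+V_2^0)$,
\begin{equation}\label{4.3}
|V_j(t)-e^{-|k|^2t}P_jd|\lesssim e^{-ct}|V^0|+\omega_je^{-c|k|^2t}\big(|k|^2|d|+|k|^3|V^0|\big).
\end{equation}
\end{lemma}

\begin{proof}
On $\{a\in\mathbb C^3:k\cdot a=0\}$, the operator $ik\times$ is Hermitian with eigenvalues $\xi=\pm|k|$. It therefore suffices to study
\[
V'=L(\xi)V,\qquad L(\xi)=\begin{pmatrix}-1&-1&0\\1&0&\xi\\0&-\xi&0\end{pmatrix}.
\]
The characteristic polynomial $(\lambda+1)(\lambda^2+\xi^2)+\lambda$ is strictly increasing on $\R$. It is negative at $-1$ and positive at $0$. So it has one real root $\lambda_0\in(-1,0)$ and two nonreal conjugate roots $\lambda_\pm$, with
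\begin{equation}\label{4.4}
\mathrm{Re}\,\lambda_\pm=-\frac{1+\lambda_0}2<0,\qquad|\lambda_\pm|^2=-\frac{\xi^2}{\lambda_0},\qquad1+\lambda_0=-\frac{\lambda_0}{\lambda_0^2+\xi^2}.
\end{equation}
Let $S=\mathrm{diag}(1,-1,1)$, so that $L^T=SLS$. The spectral projection of a root $\lambda$ is then
\[
\Pi=\frac{\psi\,(S\psi)^T}{\psi^TS\psi},\qquad\psi=\Big(\frac{\lambda}{\xi(1+\lambda)},\ -\frac\lambda\xi,\ 1\Big)^T .
\]

\emph{Small $|\xi|$.} At $\xi=0$ the roots $0$ and $e^{\pm2\pi i/3}$ are simple. Hence $\lambda_\pm$ contribute $O(e^{-ct})|V^0|$. For the remaining root,
\[
\lambda_0=-\xi^2+O(\xi^4),\qquad\psi=(-\xi+O(\xi^3),\ \xi+O(\xi^3),\ 1)^T .
\]
Thus $\psi^TS\psi=1+O(\xi^4)$ and $(S\psi)^TV^0=d+O(|\xi|^3|V^0|)$. Also $|e^{\lambda_0t}-e^{-\xi^2t}|\lesssim\xi^2e^{-c\xi^2t}$. This proves \eqref{4.3}, which implies \eqref{4.2} for $|k|\le k_0$.

\emph{Large $|\xi|$.} By \eqref{4.4},
\[
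1+\lambda_0\sim\xi^{-2},\qquad-\mathrm{Re}\,\lambda_\pm\sim r^2,\qquad\lambda_\pm=\pm i|\xi|(1+o(1)).
\]
For $\lambda_\pm$ we therefore have $|\psi_j|\lesssim\omega_j$ and $\psi^TS\psi\to2$. So the $(j,l)$ entry of $\Pi_\pm$ is $O(\omega_j\omega_l)$. The third projection $I-\Pi_+-\Pi_-$ is bounded, and $e^{\lambda_0t}\le e^{-t/2}$. This gives \eqref{4.2}.

In the remaining compact range of $\xi$, all roots have negative real part, and $|e^{tL(\xi)}|\lesssim e^{-ct}$.
\end{proof}

\subsection{Time-decay property}

\begin{lemma}\label{L43}
For fixed $c>0$,
\begin{align}
\sup_k\,r^\beta e^{-cr^2t}&\lesssim\jb t^{-\beta/2}\qquad(\beta\ge0),\label{4.5}\\
\big\|\jb k^{-\beta}e^{-cr^2t}\big\|_{L^2}&\lesssim\jb t^{-\frac12(\beta-\frac32)}\qquad(\tfrac32<\beta\le3).\label{4.6}
\end{align}
Under $(H_\sigma)$, for all $\nu,m\ge0$,
\begin{equation}\label{4.7}
\big\||k|^\nu e^{-c|k|^2t}\hat D_0\big\|_{L^2(|k|\le1)}+\|\bar B(t)\|_{\nu,m}\lesssim\jb t^{-\frac{\sigma+\nu}2}.
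\end{equation}
\end{lemma}

\begin{proof}
We may take $t\ge1$. The bound \eqref{4.5} is elementary. For \eqref{4.6}, note that $r\sim|k|$ on $|k|\le1$ and $r\sim|k|^{-1}$ on $|k|\ge1$. After rescaling, these regions contribute $t^{-3/4}$ and $t^{-\frac12(\beta-\frac32)}$. For \eqref{4.7}, apply $(H_\sigma)$ on the ball $|k|\le t^{-1/2}$ and on the dyadic shells around it. The part of $\bar B$ with $|k|\ge1$ decays exponentially in every Sobolev norm.
\end{proof}

\subsection{Representation of solutions}

From now on $U$ is the nonlinear solution of Proposition \ref{P1}. The source $[g_1,g_2,g_3,g_4,0]$ satisfies the constraints in \eqref{1.2}, and $r|\hat g_2|+w|\hat g_4|\lesssim r|\hat F|$. Duhamel's formula, Lemma \ref{L41} and \eqref{4.2} give
\begin{equation}\label{4.8}
\begin{split}
|\hat W(t)|&\lesssim\big(e^{-ct}+re^{-cr^2t}\big)|\hat U_0|+\int_0^t\big(e^{-c(t-\tau)}+r^2e^{-cr^2(t-\tau)}\big)|\hat F|\,d\tau,\\
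|\hat B(t)|&\lesssim e^{-cr^2t}|\hat U_0|+\int_0^t\big(e^{-c(t-\tau)}+re^{-cr^2(t-\tau)}\big)|\hat F|\,d\tau .
\end{split}
\end{equation}
The next lemma refines this by subtracting the profile.

\begin{lemma}\label{L44}
For $t\ge1$,
\begin{equation}\label{4.9}
|\widehat{\widetilde W}|\lesssim\hat\Phi+r\hat\Sigma,\qquad|\widehat{\widetilde E}|\lesssim\hat\Phi+w\hat\Sigma,\qquad|\widehat{\widetilde B}|\lesssim\hat\Phi+\hat\Sigma .
\end{equation}
Here $\Sigma=\Sigma_1+\Sigma_2+\Sigma_3$ and, with $Q_0=Q(0)\in H^s$,
\begin{align*}
\hat\Phi&=e^{-ct}\big(|\hat U_0|+|\hat Q_0|\big)+\int_0^te^{-c(t-\tau)}|\hat F|\,d\tau,\qquad\hat\Sigma_1=\int_{t/2}^tre^{-cr^2(t-\tau)}|\hat F|\,d\tau,\\
\hat\Sigma_2&=\mathbf 1_{|k|>k_0}\,e^{-cr^2t}\Big(|\hat U_0|+\jb k^{-1}\int_0^{t/2}|\hat F|\,d\tau\Big),\\
\hat\Sigma_3&=\mathbf 1_{|k|\le k_0}\,e^{-c|k|^2t}\Big(|k|^2|\hat D_0|+|k|^3|\hat U_0|+|k|\,\|U(\tfrac t2)\|^2+|k|^2\Big(1+\int_0^{t/2}\|U\|_1^2\,d\tau\Big)\Big).
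\end{align*}
\end{lemma}

\begin{proof}
In Duhamel's formula, the longitudinal part and all the exponentially small terms of Lemma \ref{L42} are bounded by $\hat\Phi$. By \eqref{4.2}, the rest of the integral over $[t/2,t]$ is bounded by $\omega_j\hat\Sigma_1$. For $|k|>k_0$, the remaining terms are bounded by $\omega_j\hat\Sigma_2$, and the transforms of $\bar u,\bar E,\bar B$ are bounded by $\hat\Phi$.

Let $|k|\le k_0$. Apply \eqref{4.3} to the data and to the sources at times $\tau\le t/2$. For the data, $d=\hat D_0+ik\times\hat Q_0$. Since
\[
|\hat Q|+|\hat{\mathcal T}|\lesssim\|U\|^2,\qquad|\hat g_2|+|\hat g_4|\lesssim\|U\|_1^2,
\]
the errors in \eqref{4.3} are bounded by $\hat\Phi+\omega_j\hat\Sigma_3$. The leading terms add up to $P_jY$, where
\[
Y=e^{-|k|^2t}(\hat D_0+ik\times\hat Q_0)-\int_0^{t/2}e^{-|k|^2(t-\tau)}\,ik\times(\hat g_2+\hat g_4)\,d\tau .
\]
Insert Lemma \ref{L21} and integrate by parts in $\tau$. The terms with $\hat Q_0$ cancel, and
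\[
Y=e^{-|k|^2t}\hat D_0+e^{-|k|^2t/2}\,ik\times\hat Q(\tfrac t2)+\int_0^{t/2}e^{-|k|^2(t-\tau)}\,ik\times\big(ik\cdot\hat{\mathcal T}-|k|^2\hat Q\big)d\tau .
\]
Hence $|Y-e^{-|k|^2(1+t)}\hat D_0|\lesssim\hat\Sigma_3$. Finally, $|P_j|\lesssim\omega_j$, and $P_1,P_2,P_3$ map the transform of $\bar B$ to those of $\bar u,\bar E,\bar B$.
\end{proof}

\section{Time-decay rates for system \eqref{2.1}}

\subsection{A first decay rate}

No low-frequency hypothesis is needed in this subsection.

\begin{lemma}\label{L51}
If $\|U_0\|_{s_0}\le\delta_0$, with $\delta_0=\delta_0(s_0)$ small, then
\begin{gather}
\|W\|_{L^\infty}\lesssim\jb t^{-1-\eps},\qquad\|B\|_{L^\infty}\lesssim\jb t^{-\frac12-\eps},\label{5.1}\\
\|U\|_s\lesssim1,\qquad\|F\|_{s-1}\lesssim\jb t^{-1-\eps}.\label{5.2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\delta=\|U_0\|_{s_0}$ and
\[
K=K(T)=\sup_{t\le T}\Big(\jb t^{1+\eps}\|W\|_{L^\infty}+\jb t^{\frac12+\eps}\|B\|_{L^\infty}+\jb t^{\frac12}\|W\|_{s_0-1}\Big).
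\]
By \eqref{2.3} and \eqref{3.6}, $\|F\|_{s_0-1}\lesssim(\delta K+K^2)\jb t^{-1-\eps}$ on $[0,T]$.

Integrate \eqref{4.8} in $k$. Use the Cauchy-Schwarz inequality, \eqref{4.5}, and \eqref{4.6} with $\beta=s_0$ and $\beta=s_0-1$. This gives
\begin{align*}
\|W\|_{L^\infty}&\lesssim\delta\jb t^{-1-\eps}+\int_0^t\jb{t-\tau}^{-1-\eps}\|F\|_{s_0-1}\,d\tau,\\
\|B\|_{L^\infty}&\lesssim\delta\jb t^{-\frac12-\eps}+\int_0^t\jb{t-\tau}^{-\frac12-\eps}\|F\|_{s_0-1}\,d\tau .
\end{align*}
For $s'\in\{s_0,s\}$, \eqref{4.8} and \eqref{4.5} also give
\begin{equation}\label{5.3}
\|W\|_{s'-1}\lesssim\jb t^{-\frac12}\|U_0\|_{s'}+\int_0^t\jb{t-\tau}^{-1}\|F\|_{s'-1}\,d\tau .
\end{equation}
Hence $K\le C(\delta+\delta K+K^2)$, where $C$ depends only on $s_0$. The function $K$ is continuous and $K(0)\lesssim\delta$. So $K\lesssim\delta$ if $\delta_0$ is small, which proves \eqref{5.1}.

\emph{Step 2.} By \eqref{3.7} and Young's inequality,
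\[
\frac d{dt}\mathcal E_s\le C\big(\|W\|_{s_0}^2+\|B\|_{L^\infty}^2\big)\mathcal E_s .
\]
The coefficient is integrable by \eqref{2.3} and \eqref{5.1}. Thus $\|U\|_s\lesssim1$, and \eqref{3.6} gives $\|F\|_{s-1}\lesssim\jb t^{-\frac12-\eps}$. Then \eqref{5.3} gives $\|W\|_{s-1}\lesssim\jb t^{-\frac12}$. A second use of \eqref{3.6} completes the proof of \eqref{5.2}.
\end{proof}

By \eqref{5.2}, the estimates that follow are trivial on bounded time intervals, so we may take $t$ large. Apply \eqref{3.5} to the identity $\zeta=\Theta-\rho-\rho\zeta$. Since $\|\rho\|_{L^\infty}\to0$, the term $\|\rho\|_{L^\infty}\|\zeta\|_{\nu,m}$ can be absorbed. Thus, for large $t$,
\begin{equation}\label{5.4}
\|\zeta\|_{L^\infty}\lesssim\|W\|_{L^\infty},\qquad\|\zeta\|_{\nu,m}\lesssim\|W\|_{\nu,m}\qquad(\nu\ge0,\ 0\le m\le s).
\end{equation}
Together with \eqref{3.5} and \eqref{5.1}, this yields
\begin{equation}\label{5.5}
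\|F\|_{\nu,m}\lesssim t^{-1-\eps}\|U\|_{\nu,m+1}+t^{-\frac12-\eps}\|W\|_{\nu,m}\qquad(\nu\ge0,\ 0\le m\le s-1).
\end{equation}

\subsection{Decay rate for the velocity and the electromagnetic field}

We prove Proposition \ref{P2}, first for $\sigma\le1$ and then for $\sigma>1$. In the second case we may use the result for $\sigma=1$, which gives $\|U\|_1\lesssim\jb t^{-1/2}$. Below, $l\in\{0,1\}$, $\nu\ge0$ and $0\le m\le s-1$. We also write $r$ and $w$ for the corresponding Fourier multipliers.

\emph{Step 1: the data and early times.} On $|k|>k_0$ we have $\jb k^{-1}\sim r$. By \eqref{4.5} and \eqref{5.2},
\begin{equation}\label{5.6}
\|r^l\Sigma_2\|_{\nu,m}\lesssim t^{-\frac{s-m+l}2}\Big(\|U_0\|_s+\int_0^\infty\|F\|_{s-1}\,d\tau\Big)\lesssim t^{-\frac{s-m+l}2}.
\end{equation}
By \eqref{4.7} and direct integration,
\[
\|r^l\Sigma_3\|_{\nu,m}\lesssim t^{-\frac{\nu+l}2}\Big\{t^{-\frac{\sigma+2}2}+t^{-\frac32}+t^{-\frac54}\|U(\tfrac t2)\|^2+t^{-\frac74}\Big(1+\int_0^{t/2}\|U\|_1^2\,d\tau\Big)\Big\}.
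\]
If $\sigma\le1$, the bracket is $O(t^{-3/4})$ because $U$ is bounded in $H^1$. If $\sigma>1$, it is $O(t^{-3/2})$ because $\|U\|_1\lesssim\jb t^{-1/2}$. In both cases
\begin{equation}\label{5.7}
\|r^l\Sigma_3\|_{\nu,m}\lesssim t^{-\frac{\sigma+\kappa+\nu+l}2}.
\end{equation}

\emph{Step 2: iteration.} Write $a=a_\sigma(\nu,m)$. For $b\ge\frac12$, consider the statement
\begin{equation}\tag{$S_b$}
\|F\|_{\nu,m}\lesssim\jb t^{-\frac12-\eps-\min\{a,b\}}\qquad\text{for all }\nu\ge0,\ 0\le m\le s-1 .
\end{equation}
By \eqref{5.2}, $(S_{1/2})$ holds. We show that $(S_b)$ implies $(S_{b'})$ with $b'=b+\frac\eps2$.

By \eqref{4.5}, the kernel of $r^l\Sigma_1$ is $O(\jb{t-\tau}^{-(1+l)/2})$. Its integral over $[t/2,t]$ is $O(t^{1/2})$ for $l=0$ and $O(\log t)$ for $l=1$. So $(S_b)$ gives
\begin{equation}\label{5.8}
\|\Phi\|_{\nu,m}\lesssim t^{-\frac12-\eps-\min\{a,b\}},\qquad\|r^l\Sigma_1\|_{\nu,m}\lesssim t^{-\frac l2-\frac\eps2-\min\{a,b\}}.
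\end{equation}
Insert \eqref{5.6}-\eqref{5.8} in \eqref{4.9}, and add the profile by means of \eqref{4.7}. We obtain
\begin{equation}\label{5.9}
\|U\|_{\nu,m}\lesssim t^{-\min\{a,b'\}},\qquad\|W\|_{\nu,m}\lesssim t^{-\frac12-\min\{a,b'\}}.
\end{equation}

The first bound extends to $s-1<m\le s$. For the low frequencies, use $\|\Lambda^\nu U^\ell\|\lesssim\|U\|_{\nu,s-1}$. For the high frequencies, $a_\sigma(1,s-1)=\frac12\le b'$, so interpolation gives
\[
\|U^h\|_m\lesssim\|U\|_{1,s-1}^{s-m}\,\|U\|_s^{1-s+m}\lesssim t^{-\frac{s-m}2}.
\]
Since $a_\sigma(\nu,m+1)\ge a_\sigma(\nu,m)-\frac12$, inserting \eqref{5.9} in \eqref{5.5} proves $(S_{b'})$.

\emph{Step 3: conclusion.} After finitely many iterations, $b\ge\frac s2\ge a$. We have $a_{\sigma+\kappa}\le a_\sigma+\frac\eps2$. So \eqref{5.6}-\eqref{5.8} give
\[
\|\Phi\|_{\nu,m}\lesssim t^{-a_{\sigma+\kappa}(\nu,m)-\frac12},\qquad\|r^l\Sigma\|_{\nu,m}\lesssim t^{-a_{\sigma+\kappa}(\nu,m)-\frac l2}.
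\]
Also $\|w\Sigma\|_{\nu,m}=\|\Sigma\|_{\nu+1,m}$ and $a_{\sigma+\kappa}(\nu+1,m)\le a_{\sigma+\kappa}(\nu,m)+\frac12$. Thus \eqref{4.9} implies \eqref{2.4}. The bounds for $B$, $E$ and $W$ follow from \eqref{2.4} and \eqref{4.7}. This proves Proposition \ref{P2}. \hfill$\Box$

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Sufficiency is contained in \eqref{1.4}. Conversely, suppose $\|B\|\lesssim\jb t^{-\sigma/2}$ with $\sigma\le s$, and let $\kappa=\min\{\eps,3-\sigma\}$. Assume $(H_{\sigma_1})$ for some $\sigma_1\le\sigma$, and put $\sigma_2=\min\{\sigma_1+\kappa,\sigma\}$. By \eqref{2.4} for $\sigma_1$,
\[
\|\bar B\|\le\|B\|+\|\widetilde B\|\lesssim\jb t^{-\sigma_2/2}.
\]
For $R\le1$ we have $\int_{|k|\le R}|\hat D_0|^2dk\lesssim\|\bar B(R^{-2})\|^2$. Hence $(H_{\sigma_2})$ holds. Starting from $\sigma_1=0$, we reach $(H_\sigma)$ in finitely many steps.
\end{proof}

\subsection{Decay rate for the density and the temperature}

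We prove Proposition \ref{P3}. Recall that $s\ge\sigma+2+m$ and $\kappa\le\frac14$.

\emph{Step 1: the profile.} By \eqref{4.7} and \eqref{3.3},
\[
\|\Lambda^\nu\bar B\|\lesssim\jb t^{-\frac{\sigma+\nu}2},\qquad\|\nabla^j\bar B\|_{L^\infty}\lesssim\jb t^{-\frac12(\sigma+j+\frac32)}
\]
for all $\nu\ge0$ and all integers $j\ge0$. Using \eqref{1.6}, \eqref{3.1} and $\partial_t\bar B=\Delta\bar B$, we find
\begin{equation}\label{5.10}
\|\Lambda^m[\bar\rho,\bar\Theta]\|\lesssim\jb t^{-p},\qquad\|\Lambda^m\partial_t[\bar\rho,\bar\Theta]\|+\|\Lambda^m\Delta[\bar\rho,\bar\Theta]\|\lesssim\jb t^{-p-1}.
\end{equation}

\emph{Step 2: products.} We attach two numbers $\alpha(f)$ and $\beta(f)$ to each of the following functions:
\[
\begin{array}{c|cccc}
f&B&\widetilde B&W,\ \zeta,\ \bar u&u-\bar u\\ \hline
\alpha(f)&\sigma&\sigma+\kappa&\sigma+1&\sigma+1+\kappa\\
\beta(f)&0&0&1&1
\end{array}
\]
We use Proposition \ref{P2}, \eqref{4.7}, \eqref{5.4} and \eqref{2.2} in two ways.

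First take the high-frequency index equal to $0$. If $0\le\nu\le\max\{m+1,\frac74\}$, then $\sigma+\kappa+\nu\le s$. Hence, using \eqref{3.3} with $\eta=\frac14$,
\[
\|\Lambda^\nu f^\ell\|\lesssim t^{-\frac12(\alpha(f)+\nu)},\qquad\|f^\ell\|_{L^\infty}\lesssim t^{-\frac12(\alpha(f)+\frac32)}.
\]
Next take the low-frequency index equal to $s$. For $0\le m'\le s-1$ this gives
\[
\|f^h\|_{m'}\lesssim t^{-\frac12(s-m'+\beta(f))}.
\]
Since $s-1>\frac32$, \eqref{3.3} yields $\|f^h\|_{L^\infty}\lesssim t^{-\frac12(s-\frac32+\beta(f))}$. Therefore $\|f\|_{L^\infty}\lesssim t^{-\frac12(\gamma+\beta(f))}$.

Let $f,g$ be two functions in the table, $j\in\{0,1\}$ and $\nu+j\le m+1$. As $m+j\le s-1$, \eqref{3.4} gives
\begin{equation}\label{5.11}
\|f\nabla^jg\|_{\nu,m}\lesssim t^{-\frac12(\alpha(f)+\alpha(g)+\frac32+\nu+j)}+t^{-\frac12(\gamma+s-m-j+\beta(f)+\beta(g))}.
\end{equation}

\emph{Step 3: the damped system.} The vector $Z=[\rho,J^{-1}\nabla\cdot u,\Theta]$ satisfies
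\[
\partial_tZ=\mathcal AZ+[g_1,\ J^{-1}\nabla\cdot g_2,\ g_3].
\]
Put $\bar Z=[\bar\rho,0,\bar\Theta]$. Using \eqref{4.1}, $\bar\rho=\nabla\cdot(\bar u\times\bar B)$ and $\bar\Theta=\frac13|\bar u|^2$, we get
\[
\partial_t(Z-\bar Z)=\mathcal A(Z-\bar Z)+[N_1,N_2,N_3],
\]
where
\begin{align*}
N_1&=-u\cdot\nabla\rho-\rho\nabla\cdot u-\partial_t\bar\rho,\\
N_2&=-J^{-1}\nabla\cdot\big(u\cdot\nabla u+\zeta\nabla\rho+(u-\bar u)\times B+\bar u\times\widetilde B\big)-J^{-1}\Delta(\bar\rho+\bar\Theta),\\
N_3&=-u\cdot\nabla\Theta-\tfrac23\Theta\nabla\cdot u+\tfrac13(u-\bar u)\cdot(u+\bar u)-\partial_t\bar\Theta .
\end{align*}
Observe that $\|\Lambda^mJ^{-1}\nabla\cdot f\|\le\|f\|_{m+1,m}\le\|f\|_{m,m}$. We estimate the products in $\dot H^m$ by \eqref{5.11}.
\begin{itemize}
\item For the terms $W\nabla W$ and $\zeta\nabla\rho$, take $(\nu,j)=(m,1)$. They are $O(t^{-p-\frac12}+t^{-p'})$.
\item For the two vector products in $N_2$, take $(\nu,j)=(m+1,0)$. They contribute $O(t^{-p-\frac\kappa2}+t^{-p'})$.
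\item For $(u-\bar u)\cdot(u+\bar u)$, take $(\nu,j)=(m,0)$. It is $O(t^{-p-\frac\kappa2}+t^{-p'-\frac12})$.
\end{itemize}
The remaining terms are $O(t^{-p-1})$ by \eqref{5.10}. Lemma \ref{L41} and Duhamel's formula now give
\[
\|\Lambda^m(Z-\bar Z)(t)\|\lesssim e^{-ct}+\int_0^te^{-c(t-\tau)}\big(\jb\tau^{-p-\frac\kappa2}+\jb\tau^{-p'}\big)d\tau\lesssim\jb t^{-p-\frac\kappa2}+\jb t^{-p'}.
\]
This proves Proposition \ref{P3}, and with it Theorem \ref{T1}. \hfill$\Box$

\subsection{Decay rate in $L^q$ and lower bounds}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)} and {\rm(iii)}]
The $L^2$ part of (i) was deduced in Section 2. For $q<\infty$, use the embedding $\dot H^{m_q}\subset L^q$. For $q=\infty$, use \eqref{3.3} with $\eta$ so small that $s>s_*(\sigma,\frac32+\eta)$.

For (iii), take $\rho_0=\Theta_0=0$, $u_0=E_0=0$ and
\[
\hat B_0=\delta\,|k|^{\sigma-\frac52}e^{-|k|^2}\,ik\times e_3,
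\]
with $\delta>0$ small. Then $B_0$ is real, divergence-free and in every $H^s$. Moreover $D_0=B_0$ satisfies $(H_\sigma)$. The heat flow is self-similar:
\[
\bar B(t,x)=(t+2)^{-\frac12(\sigma+\frac32)}H\big(x/\sqrt{t+2}\,\big)
\]
for a fixed odd field $H$. Hence each norm in (iii), evaluated on $\bar f$, is a constant multiple of $(t+2)^{-\mu_f}$. We have $H(0)=0$ and
\[
e_3\cdot(\nabla\times H)(0)=\frac\delta{(2\pi)^3}\int|k|^{\sigma-\frac52}e^{-|k|^2}(k_1^2+k_2^2)\,dk>0 .
\]
By \eqref{1.6}, $\bar\rho(t,0)=3\bar\Theta(t,0)=|\bar u(t,0)|^2>0$. So no component of the profile vanishes identically, and the constants are positive. Part (i) gives the stated limits.

Finally, the dyadic block of $B_0$ at frequency $2^j$ has $L^1$ norm $O(2^{j(\sigma-\frac32)})$ for $j\le0$. This norm decreases rapidly as $j\to+\infty$. Thus $B_0\in L^1$ when $\sigma>\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
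We use the following consequence of \eqref{3.1} and \eqref{3.3}. Suppose that, for all $\nu\ge0$,
\[
\|\Lambda^\nu H_1\|+\|\Lambda^\nu H_2\|=O(t^{-\frac{\sigma+\nu}2}),\qquad\|\Lambda^\nu(H_1-H_2)\|=o(t^{-\frac{\sigma+\nu}2}).
\]
Then the $f$-component of $\mathcal P(H_1)-\mathcal P(H_2)$ is $o(t^{-\mu_f})$ in $\dot H^m$ for every $m\ge0$. The same then holds in $L^q$, with $m=m_q$.

(i) The function $\hat B_0$ is continuous and $k\cdot\hat B_0=0$, so $\hat B_0(0)=0$. Also $n_0u_0+E_0+E_0\times B_0\in L^1$. Therefore $e^{-|k|^2}\hat D_0$ is bounded and tends to $0$ at the origin. In particular $(H_{3/2})$ holds. Rescaling and dominated convergence give $\|\Lambda^\nu\bar B\|=o(t^{-\frac34-\frac\nu2})$. Apply the observation above with $H_1=\bar B$ and $H_2=0$, and then Theorem \ref{T2}(i). The exponents are optimal by Theorem \ref{T2}(iii), with $\sigma$ slightly larger than $\frac32$.

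(ii) Now $\hat B_0\in C^1$. Expanding $k\cdot\hat B_0=0$ at the origin shows that the matrix $\int x_jB_{0,l}\,dx$ is antisymmetric. Hence
\[
\hat B_0=-i\int(k\cdot x)B_0\,dx+o(|k|)=ik\times\frac12\int x\times B_0\,dx+o(|k|).
\]
It follows that $\hat D_0=ik\times M+o(|k|)$ as $k\to0$, while $|\hat D_0|\lesssim|k|$ everywhere. So $(H_{5/2})$ holds, and dominated convergence gives
\[
\|\Lambda^\nu(\bar B-\nabla G\times M)\|=o(t^{-\frac54-\frac\nu2}).
\]
The observation above and Theorem \ref{T2}(i) prove the convergence statement.

It remains to examine $\mathcal P(\nabla G\times M)$ when $M\neq0$. A direct computation gives
\[
B^M=-\frac G{2t}\,x\times M,\qquad E^M=-u^M=G\Big(\frac Mt+\frac{x\times(x\times M)}{4t^2}\Big).
\]
Put $X=|x|^2/t$ and $\vartheta=|x\times M|^2/(|x|^2|M|^2)\in[0,1]$. Since $\Delta B^M=\frac{X-10}{4t}B^M$, \eqref{1.6} yields
\[
\rho^M=\frac{|M|^2e^{-X/2}}{64\pi^3t^5}\Big(1+\frac{\vartheta X(X-9)}8\Big),\qquad
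\Theta^M=\frac{|M|^2e^{-X/2}}{192\pi^3t^5}\Big(1+\frac{\vartheta X(X-8)}{16}\Big).
\]
These five functions are self-similar and nonzero, which gives the exact orders of decay. Both brackets are bounded in modulus by $1+\frac X2+\frac{X^2}8\le e^{X/2}$. So $|\rho^M|$ and $|\Theta^M|$ attain their maxima at $x=0$, and \eqref{1.7} follows. For $M=0$, \eqref{1.7} is part of the convergence statement.
\end{proof}

\end{document}
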